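\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}

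\begin{document}

\title{The coisotropic camel theorem without loss of capacity and without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bustillo proved that if $\psi$ is generated by a sub-quadratic Hamiltonian, then the symplectic reduction $Y$ of $\psi(X\times\R^{n-k})$ satisfies $c(X)\leq\gamma(Y)$, where $c\leq\gamma$ are Viterbo's capacities. We prove $c(X)\leq c(Y)$ for every symplectomorphism that satisfies a compactness condition and a degree condition near the cylinder. Neither condition can be dropped. We also obtain the inequality for a sequence of higher capacities. This gives the optimal time range for Hamiltonians of quadratic growth, a sharp Lagrangian camel theorem for ellipsoidal holes, and a stronger rigidity result for the nonlinear string equation. The corresponding inequalities for volume and Gromov width are false.
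\end{abstract}

\section{Introduction}
Equip $\C^n$ with its standard symplectic form $\omega$, fix $1\leq k<n$ and put $m=n-k$. We write points of $\C^n=\C^k\times\C^m$ as $(z,w)$ with $w=q+ip$, and we set $\Pi_k(z,w)=z$ and $\bq(z,w)=q$. Gromov's theorem \cite{Gr} bounds from below the area of the projection of a symplectic ball to $\C$. For $k\geq2$, Abbondandolo and Matveyev \cite{AM} showed that the projection to $\C^k$ can have arbitrarily small volume. It is therefore natural to measure middle dimensional shadows by capacities.

Viterbo \cite{Vi} constructed two capacities from the spectral invariants $c(1,\psi)\leq0\leq c(\mu,\psi)$ of compactly supported Hamiltonian diffeomorphisms. On a bounded open set they are
\[
c(U)=\sup_{\psi\in\Ham^c(U)}c(\mu,\psi),\qquad \gamma(U)=\inf_{\psi(U)\cap U=\emptyset}\big(c(\mu,\psi)-c(1,\psi)\big).
\]
They extend to open sets by exhaustion and to all sets by taking the infimum over open neighbourhoods. One always has $c\leq\gamma$.

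Consider the coisotropic wall $W=\C^k\times i\R^m=\{\bq=0\}$, and let $\Red_W(Z)=\Pi_k(Z\cap W)$ be the reduction of a set $Z$. The coisotropic camel theorem of Bustillo \cite[Theorem 1.1]{Bu} says that
\begin{equation}\label{eq:old}
c(X)\leq\gamma\big(\Red_W\psi(X\times\R^m)\big)
\end{equation}
if $X\subset\C^k$ is compact and $\psi$ is generated by a sub-quadratic Hamiltonian, meaning that $|\nabla H_t(x)|=o(|x|)$ uniformly in $t$. It generalizes a Lagrangian camel theorem of Buhovsky and Opshtein \cite{BO}.

There are several related results. Opshtein \cite{Op} proved camel theorems for families of balls crossing coisotropic walls, and Bro\'ci\'c and Cant \cite{BC} recovered the classical camel theorem from bounds on a parametric Gromov width. Humili\`ere, Leclercq and Seyfaddini \cite{HLS} showed that a symplectic homeomorphism of a torus which preserves a standard coisotropic subtorus induces a map preserving the spectral capacity. Dickstein, Ganor and Zapolsky \cite{DGZ} used excision in relative symplectic cohomology to prove camel-type inequalities with one capacity on both sides, for isotopies that move a compact set into another one commuting with it.

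We improve both the conclusion and the hypothesis of \eqref{eq:old}. The new hypothesis involves no generating Hamiltonian and no isotopy. Denote by $X_\epsilon$ the closed $\epsilon$-neighbourhood of $X$.

\begin{defin}\label{def:thread}
A symplectomorphism $\psi$ of $\C^n$ \emph{threads} a compact set $X\subset\C^k$ if
\begin{enumerate}[(i)]
\item the set $\psi(X_\epsilon\times\{|p|\leq\epsilon\})\cap W$ is compact for some $\epsilon>0$;
\item for each $z\in X$, the leaf $\psi(\{z\}\times\R^m)$ has non-zero intersection number with $W$; that is, $q\mapsto\bq(\psi(z,q))$ has non-zero degree at $0$.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:main}
If a symplectomorphism $\psi$ of $\C^n$ threads the compact set $X\subset\C^k$, then
\[
c(X)\leq c\big(\Red_W\psi(X\times\R^m)\big).
\]
\end{thm}

For $\psi=\id$ this is an equality, whatever $X$ is. The capacity $c$ is the first term of a sequence $c=c_1\leq c_2\leq\cdots$ of capacities of Ekeland--Hofer type, defined in Section \ref{sec:cap}. On the ellipsoid $\cE(\alpha)=\{\sum_\nu\pi|z_\nu|^2/\alpha_\nu\leq1\}$, the value of $c_j$ is the $j$-th smallest of the numbers $l\alpha_\nu$, $l\geq1$, counted with repetitions.

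\begin{thm}\label{thm:higher}
If $\psi$ threads a compact star-shaped set containing the compact set $X$, then
\[
c_j(X)\leq c_j\big(\Red_W\psi(X\times\R^m)\big)\quad\text{for all }j\geq1.
\]
\end{thm}

Any $\psi$ for which $\bq\circ\psi-\bq$ is bounded threads all compact sets. An example is the flow of a relativistic particle in a smooth potential of arbitrary growth. The sub-quadratic maps in \eqref{eq:old} are covered by the next statement, with $B$ small.

\begin{cor}\label{cor:time}
If $|\nabla H_t(x)|\leq A+B|x|$ and $|t|<\frac{\pi}{2B}$, then $\psi^H_t$ threads all compact sets, so both theorems apply to it. The time bound is optimal, even for the weaker inequality $c(X)\leq\gamma(\Pi_k\psi^H_t(X\times\R^m))$.
\end{cor}

The range obtained for \eqref{eq:old} in \cite[Proposition 2.9]{Bu} is $|t|<\frac{\ln2}{3B}$. The higher capacities also show that a standard Lagrangian tube can pass through an ellipsoidal hole only if it already fits.

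\begin{cor}\label{cor:lag}
Suppose that $\psi$ threads the closed polydisc $(B^2_r)^k$ and that $\Red_W\psi(S^1(r)^k\times\R^m)\subset\cE(\alpha)$. Then $S^1(r)^k\subset\cE(\alpha)$. In particular, if $\cE(\alpha)$ is a ball of radius $R$, then $R\geq\sqrt k\,r$.
\end{cor}

For a ball, \eqref{eq:old} gives only $R\geq r$.

\begin{rem}\label{rem:limits}
The following examples show the limits of these statements.
\begin{enumerate}[(a)]
\item Condition (ii) cannot be dropped. If $0\neq e\in\R^m$, the map $(z,w)\mapsto(z,iw+e)$ satisfies (i), and the reduction is empty.
\item Condition (i) cannot be weakened to $\epsilon=0$, even if every leaf meets $W$ once and transversally (Proposition \ref{prop:thin}).
\item The inequality fails for volume and for Gromov width, already for Hamiltonians with bounded gradient (Proposition \ref{prop:volume}).
\end{enumerate}
We do not know whether the inequality holds with $\gamma$ on both sides, nor whether the star-shaped set is needed in Theorem \ref{thm:higher} when $j\geq2$.
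\end{rem}

The proofs use the fact that a loop in $W$ bounds the same area as its projection to $\C^k$. We slide a compactly supported Hamiltonian along the cylinder and intersect the superlevel sets of its action functional with the space of loops in $W$. The main work is to show, from the intersection numbers alone, that this loses no cohomological information. All cohomology, including that in the definition of $c$, has rational coefficients. The proofs of the two theorems work over any field in which the intersection numbers are non-zero.

\paragraph{Hamiltonian PDEs.}
Let $\Phi^t$ be the flow of the string equation $\ddot u=u_{xx}-f(t,x,u)$ on $E=H^{1/2}(\T)\times H^{1/2}(\T)$, in the Hamiltonian form of \cite[\S3.2]{Bu}. As there, $f$ is smooth and bounded, and its $u$- and $t$-derivatives grow at most polynomially in $u$. This includes the Sine-Gordon equation. Let $\Pi_k$ be the projection to the space $E_k$ of Fourier modes of order at most $k$. Let $\Pi^k_+$ be the projection to the closed span $E^k_+$ of the higher modes of the first factor. The next result strengthens \cite[Theorem 1.4]{Bu}.

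\begin{thm}\label{thm:pde}
For every compact $X\subset E_k$, every $t\in\R$ and every $j\geq1$,
\[
c_j(X)\leq c_j\big(\Pi_k\Phi^t(X\times E^k_+)\big).
\]
\end{thm}

\section{The coisotropic camel: loops in the wall}

\subsection{The action functional and spectral invariants}\label{sec:cap}

\paragraph{The finite dimensional setting.}
Hamilton's equation is $\dot x=-i\nabla H(x)$. For an open set $U\subset\C^n$, let $\cH(U)$ be the set of smooth non-negative functions with compact support in $U$. For an integer $N$, which we omit from the notation, let $\cL_n$ be the space of loops
\[
x(t)=\sum_{|l|\leq N}x_le^{2\pi ilt},\qquad x_l\in\C^n,
\]
with the $L^2$ norm. The circle acts on $\cL_n$ by time shift. We write $x^+\in\cL_n^+$ for the part of $x$ with $l>0$. The area and the action of $x$ are
\[
a(x)=\pi\sum_ll|x_l|^2,\qquad\cA_H(x)=a(x)+\int_0^1H(x(t))\,dt.
\]
Thus $\nabla\cA_H(x)=-i\dot x+P\nabla H(x)$, where $P$ is the orthogonal projection to $\cL_n$. The same formulas define the action of any smooth loop. The set $\Sigma(H)$ of actions of $1$-periodic orbits is compact and nowhere dense \cite[Chapter 5]{HZ}.

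\begin{lem}\label{lem:def}
Let $H_s\in\cH(\C^n)$ be a smooth family, parametrized by a compact box, with supports in a fixed compact set.
\begin{enumerate}[(a)]
\item Consider a sequence $(s,x)$ along which $\|\nabla\cA_{H_s}(x)\|\to0$ and $\liminf\cA_{H_s}(x)>0$, with $N$ either fixed or tending to infinity. Then a subsequence converges uniformly, and the actions converge to that of the limit. If $N\to\infty$, the limit is a $1$-periodic orbit contained in the support of its Hamiltonian.
\item Let $b_s>0$ be smooth in $s$, with $b_s\notin\Sigma(H_s)$. Let $T\geq1+\max b_s$ and fix $s_0$. For large $N$ there is a continuous family of equivariant diffeomorphisms $h_s$ of $\cL_n$, equal to the identity on $\{a>T\}$, such that $h_{s_0}=\id$ and $h_s\{\cA_{H_{s_0}}>b_{s_0}\}=\{\cA_{H_s}>b_s\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The norms $\|\dot x\|$ are bounded. A loop that misses $\supp H_s$ satisfies $4\pi|\cA_{H_s}(x)|\leq\|\nabla\cA_{H_s}(x)\|^2$, so our loops eventually meet the supports. They are therefore bounded in $H^1$. A subsequence converges weakly in $H^1$, hence uniformly and in $H^{1/2}$. If $N\to\infty$, the limit solves Hamilton's equation. It meets the support, which is invariant under the flow.

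(b) Put $G_s=\cA_{H_s}-b_s$. By (a), for large $N$ there is $\eta\in(0,1)$ such that $\|\nabla G_s\|\geq\eta$ wherever $|G_s|\leq\eta$. Take a cut-off function $\chi$ supported in $(-\eta,\eta)$ and equal to $1$ near $0$. Along the segment from $s_0$ to $s$, integrate the vector field $-\chi(G)\,\dot G\,\nabla G/\|\nabla G\|^2$, where the dot is the derivative along the segment. This field is bounded and invariant, and it vanishes on $\{a>T\}$. Its flow preserves the sign of $G$.
\end{proof}

We use Borel cohomology $H^*_{S^1}$, which is a module over $\Q[u]$ with $\deg u=2$. The second member of a pair of spaces is always understood to be intersected with the first. Let $\Psi$ be an equivariant map from a space $M$ to a real representation of $S^1$, with no zero on $M'\subset M$. We denote by $\theta(\Psi)\in H^*_{S^1}(M,M')$ the pull-back of the Thom class. It is invariant under homotopies without zeros on $M'$, and $\theta(\Psi,\Psi')=\theta(\Psi)\smile\theta(\Psi')$. Signs will play no role.

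\begin{defin}
Let $H\in\cH(\C^n)$ and $b>0$. We call $(H,b)$ \emph{$j$-divisible} if $\theta(x^+)$ is divisible by $u^j$ in the equivariant cohomology of
\[
P^b_H=(\{\cA_H>b\},\{a>b\}).
\]
We set $c_j(H)=\inf\{b>0:(H,b)\text{ is $j$-divisible for all large }N\}$. For open $U$ and arbitrary $X$ we set
\[
c_j(U)=\sup_{H\in\cH(U)}c_j(H),\qquad c_j(X)=\inf_{U\supset X}c_j(U).
\]
\end{defin}

This is a finite dimensional analogue of the constructions of Ekeland--Hofer \cite{EH} and Gutt--Hutchings \cite{GH}. The formulation by divisibility follows Zhang \cite{Zh}. We use no comparison with those capacities. The equality $c_1=c$ is proved in Appendix \ref{app:calc}.

For $T\geq b$ the inclusion $\{a>T\}\subset\{a>b\}$ is an equivariant homotopy equivalence, so we may use $\{a>T\}$ in the definition. By the Gysin sequence, $(H,b)$ is $1$-divisible exactly when $\theta(x^+)$ vanishes in ordinary cohomology. Divisibility persists when $b$ increases or $H$ decreases. It holds for $b>\max H$, because $x^+$ then has no zero on $\{\cA_H>b\}$. So $c_j(H)$ is finite and non-decreasing in $H$.

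If $\Phi$ is a diffeomorphism of $\C^n$ with $\Phi^*\omega=\lambda\omega$ for a constant $\lambda>0$, put $\Phi_*H=\lambda H\circ\Phi^{-1}$. Then $\Sigma(\Phi_*H)=\lambda\Sigma(H)$, and
\begin{equation}\label{eq:inv}
c_j(\Phi_*H)=\lambda\,c_j(H).
\end{equation}
Indeed, the Alexander trick joins $\id$ to $\Phi$ by a smooth path $\Phi_s$ of such maps, with factors $\lambda_s$. For $b\notin\Sigma(H)$, apply Lemma \ref{lem:def}(b) to $(\Phi_s)_*H$ and $\lambda_sb$. It identifies the pairs together with their classes $\theta(x^+)$. Since these $b$ are dense, \eqref{eq:inv} follows. Hence the $c_j$ are monotone, conformal and symplectically invariant on sets.

\paragraph{Symplectic reduction.}
We need two inequalities. The first is a stabilization property; see \cite{LZ} for a counterpart in sheaf theory. From now on we write loops as $x=(y,w)\in\cL_k\times\cL_m$.

\begin{prop}\label{prop:stab}
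If $f\in\cH(\C^k)$ and $F\in\cH(\C^n)$ satisfy $F(z,w)\geq f(z)-\pi|w|^2$, then $c_j(f)\leq c_j(F)$.
\end{prop}

\begin{proof}
For $w\in\cL_m^+$ we have $a(w)\geq\pi\|w\|^2$, so $\cA_F(y,w)\geq\cA_f(y)$. This gives an inclusion of pairs
\[
P^b_f\times(\cL_m^+,\{a>\max f\})\subset P^b_F.
\]
The class $\theta(x^+)$ restricts to $\theta(y^+)\times\theta(w)$. By the Thom isomorphism, if $(F,b)$ is $j$-divisible then so is $(f,b)$.
\end{proof}

The second is a camel theorem for families parametrized by $D=[-1,1]^m$. Its proof occupies Section \ref{sec:proof}.

\begin{prop}\label{prop:fam}
Let $Z\subset\C^n$ be compact and let $(\phi_s)_{s\in D}$ be a smooth family of symplectomorphisms with $\phi_s(Z)\cap W=\emptyset$ for $s\in\partial D$. Suppose that for each $\zeta\in Z$ the degree $d(\zeta)$ of $s\mapsto\bq(\phi_s(\zeta))$ at $0$ is non-zero. Let $U\subset\C^n$ and $V\subset\C^k$ be open sets with $U\subset Z$ and $\Red_W\phi_s(U)\subset V$ for all $s$. Then $c_1(U)\leq c_1(V)$. If $Z$ is star-shaped, then $c_j(U)\leq c_j(V)$ for all $j$.
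\end{prop}

\subsection{Non-squeezing of coisotropic cylinders}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:higher}]
For the first theorem let $K=X$ and $j=1$. For the second let $K$ be the star-shaped set. Take $\epsilon$ as in Definition \ref{def:thread} for $K$. The intersection number is locally constant on $K_\epsilon$, so it vanishes nowhere on $K_\epsilon$. Let $V$ be an open neighbourhood of $\Red_W\psi(X\times\R^m)$. By the compactness in (i), there is $\eta\in(0,\epsilon)$ with
\[
\Red_W\psi(X_\eta\times\{|p|\leq\eta\})\subset V.
\]
Let $f\in\cH(\operatorname{int}X_\eta)$. Choose $\chi\in\cH(\C^m)$ equal to $1$ on $\{\pi|w|^2\leq\max f\}$. By Proposition \ref{prop:stab}, $c_j(f)\leq c_j(f(z)\chi(w))$. A linear map $(q,p)\mapsto(\lambda q,p/\lambda)$ takes the support of $f\chi$ into
\[
U=\operatorname{int}X_\eta\times\{|q|<L,\ |p|<\eta\}
\]
for some $L$. Therefore $c_j(f)\leq c_j(U)$.

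Put $Z=K_\epsilon\times\{|q|\leq L,\ |p|\leq\eta\}$, which is star-shaped if $K$ is, and put $\phi_s(z,w)=\psi(z,w+Rs)$. For large $R$, condition (i) gives $\phi_s(Z)\cap W=\emptyset$ on $\partial D$, and $d(z,w)$ is the intersection number of the leaf through $z$. Proposition \ref{prop:fam} gives $c_j(f)\leq c_j(U)\leq c_j(V)$. Taking the supremum over $f$ and the infimum over $V$ proves both theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lag}]
Theorem \ref{thm:higher} and Proposition \ref{prop:torus} give $j\pi r^2\leq c_j(\cE(\alpha))$ for all $j$. By Proposition \ref{prop:ell}, $c_j(\cE(\alpha))/j$ tends to $(\sum_\nu1/\alpha_\nu)^{-1}$. Hence $\sum_\nu\pi r^2/\alpha_\nu\leq1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fam}}\label{sec:proof}
Fix $F\in\cH(U)$ and put $F_s=F\circ\phi_s^{-1}$. The union of the sets $\Red_W(\supp F_s)$ is a compact subset of $V$. So there is $g\in\cH(V)$ with
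\begin{equation}\label{eq:wall}
F_s\leq g\circ\Pi_k\quad\text{on }W,\text{ for all }s\in D.
\end{equation}
Fix $b>c_j(g)$ outside $\Sigma(F)$. It suffices to prove $c_j(F)\leq b$.

Choose a collar $C$ of $\partial D$, open in $D$, such that $\phi_s(Z)\cap W=\emptyset$ for $s\in\overline C$. Let $[D]$ be a generator of $H^m(D,C)$. Put
\[
\cC=C\times\cL_n,\qquad\cM^\beta=\{(s,x)\in D\times\cL_n:\cA_{F_s}(x)>\beta\}.
\]
For a loop $x=(y,w)$, we regard $q=\operatorname{Re}w$ as an element of the representation $\cQ\subset\cL_m$ of real loops. If $q=0$, then $x$ lies in $W$ and $a(x)=a(y)$.

\begin{lem}\label{lem:exc}
The class $\Theta=\theta(y^+,q)\in H^*_{S^1}(\cM^b,\cC\cup\{a>b\})$ is defined. For large $N$ it is divisible by $u^j$.
\end{lem}

\begin{proof}
Suppose that $(s,x)\in\cM^b$ and $q=0$. Then $\cA_g(y)>b$ by \eqref{eq:wall}. If also $s\in C$, then $F_s$ vanishes along $x$, so $a(y)>b$. The same holds if $a(x)>b$. Thus $(s,x)\mapsto(y,q)$ maps our pair into the pair
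\[
\big(\{\cA_g(y)>b\}\cup\{q\neq0\},\ \{a(y)>b\}\cup\{q\neq0\}\big)
\]
of open subsets of $\cL_k\times\cQ$. By excision, this has the same cohomology as $P^b_g\times(\cQ,\cQ\setminus0)$. There the class $\theta(y^+,q)=\theta(y^+)\times\theta(q)$ is divisible by $u^j$, because $b>c_j(g)$.
\end{proof}

To compare $\Theta$ with $\theta(x^+)$ we use the equivariant linear maps
\[
\Lambda_\tau(x)=\big(y^+,(w_l+\tau\overline{w_{-l}})_{l>0}\big)\in\cL_n^+,\qquad0\leq\tau\leq1.
\]
We have $\Lambda_0(x)=x^+$, while $\Lambda_1(x)$ records $y^+$ and the non-constant part $q-q_0$ of $q$. If $\Lambda_\tau(x)=0$, then
\begin{equation}\label{eq:zero}
\|q-q_0\|^2=\frac{(1-\tau)^2}2\sum_{l>0}|w_{-l}|^2\leq\pi(1-\tau^2)\sum_{l>0}l|w_{-l}|^2\leq-a(x).
\end{equation}
In particular $a(x)\leq0$.

\paragraph{The case $j=1$.}
In this part cohomology is non-equivariant. Choose $\delta>0$ such that the $2\delta$-neighbourhood of $\supp F_s$ lies in $\phi_s(U)$ for every $s$. Choose $\rho\in(0,1)$ with $\rho\max_s\|\nabla F_s\|_\infty<\delta$, and put
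\[
\hat x=\frac1\rho\int_0^\rho x(t)\,dt,\qquad\hat q=\bq(\hat x),\qquad\cC^*=\cC\cap\{\hat q\neq0\}.
\]

\begin{lem}\label{lem:grad}
There is $\eta>0$ such that the following hold for all large $N$ and all $(s,x)\in\cM^b$.
\begin{enumerate}[(a)]
\item If $\operatorname{dist}(\hat x,\supp F_s)\geq\delta$, then $\|\nabla\cA_{F_s}(x)\|\geq\eta$.
\item If $s\in C$ and $\hat q=0$, then the gradient at $x$ of the restriction of $\cA_{F_s}$ to $\{\hat q=0\}$ has norm at least $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
A periodic orbit satisfies $|\hat x-x(0)|<\delta$, so (a) follows from Lemma \ref{lem:def}(a).

Suppose that (b) fails, and let $\chi=\rho^{-1}\mathbf 1_{[0,\rho]}$. Then $\nabla\cA_{F_s}(x)-P(\lambda\chi)\to0$ along a sequence with $N\to\infty$, for suitable multipliers $\lambda\in\{0\}\times\R^m$. Taking means gives $\lambda-\int\nabla F_s(x)\,dt\to0$. Hence $\lambda$ and $\|\dot x\|$ are bounded. The loops eventually meet $\supp F_s$, since otherwise $\lambda$, the gradient and the action would tend to zero along a subsequence.

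As in Lemma \ref{lem:def}, we obtain a limit $(s,x)$. It satisfies $s\in\overline C$ and $\hat q=0$, it meets $\supp F_s$, and it solves $\dot x=-i\nabla F_s(x)+i\lambda\chi$. In particular $\dot q=\partial_pF_s(x)$, so $|q(0)|<\delta$. But $F_s$ vanishes on $\{|q|<2\delta\}$, because $\phi_s(U)$ misses $W$. So $q$ is constant and $x$ misses the support, a contradiction.
\end{proof}

\begin{lem}\label{lem:thom}
Let $b\leq\beta<\beta'$ with $\beta,\beta'\notin\Sigma(F)$. For large $N$, cup product with $\theta(\hat q)$ is an isomorphism
\[
H^*(\cM^\beta,\cM^{\beta'})\longrightarrow H^{*+m}(\cM^\beta,\cM^{\beta'}\cup\cC^*).
\]
\end{lem}

\begin{proof}
We first show that the two spaces have the same finite dimension. By Lemma \ref{lem:def}(b), both $\cM^\beta$ and $\cM^{\beta'}$ are trivial bundles over $D$. So the source is the cohomology of a single fibre pair. It is finite dimensional by Morse theory, as Lemma \ref{lem:def}(a) provides the Palais--Smale condition. The K\"unneth formula and the five lemma show that
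\begin{equation}\label{eq:kun}
\smile[D]:H^*(\cM^\beta,\cM^{\beta'})\longrightarrow H^{*+m}(\cM^\beta,\cM^{\beta'}\cup\cC)
\end{equation}
is an isomorphism. Put $\mathcal Z=\cC\setminus\cC^*$. Excision and the Thom isomorphism give
\[
H^*\big(\cM^{\beta'}\cup(\cM^\beta\cap\cC),\ \cM^{\beta'}\cup\cC^*\big)\cong H^{*-m}(\cM^\beta\cap\mathcal Z,\cM^{\beta'}\cap\mathcal Z).
\]
The last group vanishes: by Lemma \ref{lem:grad}(b), the normalized gradient flow in the fibres of $\mathcal Z$ deforms the first set into the second. So replacing $\cC$ by $\cC^*$ does not change the target of \eqref{eq:kun}, and the dimensions agree.

Next we prove injectivity when $\beta'-\beta\leq\eta\delta\sqrt\rho/2$. Let $\cN=\{(s,x):\hat x\in\phi_s(U)\}$. Keeping $s$ fixed, follow the field $\nabla\cA_{F_s}/(\eta+\|\nabla\cA_{F_s}\|)$ for time $\delta\sqrt\rho$. This moves $\hat x$ by less than $\delta$. If a trajectory starts in $\cM^\beta$ and ends outside $\cN$, then Lemma \ref{lem:grad}(a) applies all along it, and it ends in $\cM^{\beta'}$. The flow therefore deforms $\cM^\beta$ into $\cM^{\beta'}\cup\cN$, while preserving $\cM^{\beta'}$ and $\cC$. By excision, restriction to $\cM^\beta\cap\cN$ is injective on the target of \eqref{eq:kun}.

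Inside $\cN$ the sets $\cC$ and $\cC^*$ coincide, and $\hat q$ factors as
\[
\cN\longrightarrow D\times U\longrightarrow\R^m,\qquad(s,x)\mapsto(s,\phi_s^{-1}(\hat x)),\quad(s,\zeta)\mapsto\bq(\phi_s(\zeta)).
\]
The class of the second map in $H^m(D\times U,C\times U)\cong H^0(U)$ is the locally constant function $d$. Hence $\theta(\hat q)=d\cdot[D]$ on $\cN$, and $d$ vanishes nowhere. If $\xi\smile\theta(\hat q)=0$, then $\xi\smile[D]$ vanishes on $\cM^\beta\cap\cN$. So $\xi\smile[D]=0$, and $\xi=0$.

This proves the lemma for short intervals $[\beta,\beta']$. In general, subdivide the interval into short ones by points outside $\Sigma(F)$. The subdivision does not depend on $N$. The five lemma, applied to the exact sequences of triples, finishes the proof.
\end{proof}

Choose $\beta'>b+\max F$ outside $\Sigma(F)$, so that $\cM^{\beta'}\subset\{a>b\}$. By Lemma \ref{lem:exc}, the ordinary class $\Theta$ vanishes on $(\cM^b,\cM^{\beta'}\cup\cC^*)$. The map $(y^+,q)$ differs from $(\Lambda_1,\hat q)$ by a linear isomorphism of the targets. By \eqref{eq:zero}, the homotopy $(\Lambda_\tau,\hat q)$ has no zero on $\cM^{\beta'}\cup\cC^*$. Therefore $\theta(x^+)\smile\theta(\hat q)=0$, and Lemma \ref{lem:thom} gives $\theta(x^+)=0$ on $(\cM^b,\cM^{\beta'})$. Restricting to $(\{\cA_{F_0}>b\},\{a>\beta'\})$, we see that $(F_0,b)$ is $1$-divisible for large $N$. Thus $c_1(F)=c_1(F_0)\leq b$.

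\paragraph{The star-shaped case.}
The map $\hat q$ is not equivariant, so for higher $j$ we instead deform the family to a family of translations. Assume that $Z$ is star-shaped about $0$. Put $v(s)=\bq(\phi_s(0))$, viewed also as a vector in $\{0\}\times\R^m$, and let $r=\min_{\overline C}|v|>0$. Choose $\kappa\in(0,1]$ with $|\phi_s(\kappa\zeta)-\phi_s(0)|<r$ for all $s\in D$ and $\zeta\in Z$. Put
\[
\Phi(\zeta)=\phi_0(\kappa\zeta)-\phi_0(0),\qquad F'=\Phi_*F,\qquad b'=\kappa^2b,\qquad M=\max F'.
\]
Then $\supp F'\subset\{|\zeta|<r\}$. Fix $R>1$ with $M^2\leq b'(R-1)^2r^2$. Concatenate the three homotopies
\begin{align*}
&\zeta\mapsto\phi_s(\tau\zeta),&&\tau\text{ from $1$ to }\kappa,\\
&\zeta\mapsto\phi_{\tau s}(\kappa\zeta)-\phi_{\tau s}(0)+\phi_s(0),&&\tau\text{ from $1$ to }0,\\
&\zeta\mapsto\Phi(\zeta)+(1-\tau)\phi_s(0)+\tau Rv(s),&&\tau\text{ from $0$ to }1.
\end{align*}
After reparametrization this is a smooth family $\Phi_{s,\sigma}$, $\sigma\in[0,1]$, from $\phi_s$ to $\Phi+Rv(s)$. It satisfies $\Phi_{s,\sigma}^*\omega=\lambda_\sigma\omega$ with $0<\lambda_\sigma\leq1$, and $\Phi_{s,\sigma}(Z)\cap W=\emptyset$ for $s\in\overline C$. Let $T=b+1$ and consider the pair
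\[
\Big(\{(s,\sigma,x):\cA_{(\Phi_{s,\sigma})_*F}(x)>\lambda_\sigma b\},\ \{s\in C\}\cup\{a>T\}\Big).
\]
On its second member, $q=0$ implies $a(y)>0$. So $\theta(y^+,q)$ is defined on this pair. For large $N$, Lemma \ref{lem:def}(b) shows that the inclusions of the slices $\sigma=0$ and $\sigma=1$ are equivariant homotopy equivalences. By Lemma \ref{lem:exc} the class is divisible by $u^j$ on the first slice, and hence on the second.

Translating loops by $-Rv(s)$ identifies the second slice with
\[
(D,C)\times(\{\cA_{F'}>b'\},\{a>T\}).
\]
The class becomes $\theta(\Psi_1)$, where $\Psi_\tau(s,x)=(\Lambda_\tau(x),\tau q_0+Rv(s))$. We claim that no $\Psi_\tau$ vanishes on the second member of this pair. At a zero, \eqref{eq:zero} and $\cA_{F'}(x)>0$ give $a(x)\leq0$ and $\|q-q_0\|^2\leq M$. So only $s\in C$ remains to be excluded. In that case $|q_0|\geq Rr$. By Chebyshev's inequality, $x$ spends time at most $M/((R-1)r)^2$ in $\supp F'$. Hence $\cA_{F'}(x)\leq M^2/((R-1)r)^2\leq b'$, a contradiction.

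It follows that $\theta(\Psi_0)=\pm d(0)\,[D]\times\theta(x^+)$ is divisible by $u^j$. Since $d(0)\neq0$, the K\"unneth formula shows that $(F',b')$ is $j$-divisible for large $N$. By \eqref{eq:inv}, $c_j(F)\leq b$. This completes the proof of Proposition \ref{prop:fam}.\qed

\subsection{Proof of the quadratic case}

\begin{proof}[Proof of Corollary \ref{cor:time}]
By Gronwall's lemma, $|\psi_s^H(x)|\to\infty$ as $|x|\to\infty$, uniformly for $s$ between $0$ and $t$. The unit vector $\psi^H_s(x)/|\psi^H_s(x)|$ has speed at most $B+A/|\psi^H_s(x)|$. So the angle between $x$ and $\psi^H_t(x)$ is at most $B|t|+o(1)$.

Let $x=(z,q+ip)$, with $z$ and $p$ bounded and $|q|\to\infty$. The angle between $x$ and $(0,q)$ tends to zero. As $B|t|<\pi/2$, we get $\langle\bq(\psi^H_t(x)),q\rangle>0$ for large $|q|$. This gives (i), and (ii) with degree $1$.

For optimality, use coordinates $z_\nu=q_\nu+ip_\nu$ on $\C^n$ and take $H=B(q_1p_n-q_np_1)$. Then $|\nabla H(x)|\leq B|x|$. At time $\pi/(2B)$ the flow sends $(z_1,z_n)$ to $(-z_n,z_1)$. The projection of the image of $X\times\R^m$ then lies in $\R\times\C^{k-1}$, on which $\gamma$ vanishes \cite[Proposition A.1]{Bu}. So the inequality fails when $X$ is a ball.
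\end{proof}

\section{Hamiltonian PDEs}
We use Kuksin's finite dimensional approximation \cite{Ku}, in the form proved in \cite[\S3.3 and proof of Lemma 3.5]{Bu}. For fixed $t$ one has $\Phi^t=L\circ V$, with the following properties.
\begin{enumerate}[(a)]
\item The map $L$ is linear, commutes with $\Pi_k$, and restricts to a symplectic isomorphism of $E_k$.
\item The map $V$ is the uniform limit on bounded sets of maps $V_n=\phi_n\times\id$ of $E_n\oplus E_n^\perp$, where $\phi_n$ is a symplectomorphism of $E_n$.
\item The norms $\|V_n(e)-e\|$ are bounded independently of $n$ and of $e\in E$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
Let $Y=\Pi_k(V(X\times E^k_+)\cap\ker\Pi^k_+)$, and define $Y_n$ in the same way from $V_n$. By (c), for $n>k$ the map $\phi_n$ threads all compact subsets of $E_k$, the wall being $E_n\cap\ker\Pi^k_+$. Theorem \ref{thm:higher} gives $c_j(X)\leq c_j(Y_n)$.

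Consider points $e_n\in X\times E^k_+$ with $\Pi^k_+V_n(e_n)=0$, along any sequence $n\to\infty$. They are bounded by (c). So (b) gives
\[
\Pi^k_+e_n=-\Pi^k_+(V-\id)(e_n)+o(1).
\]
The map $V-\id$ is compact, since on bounded sets it is a uniform limit of bounded continuous maps with finite dimensional range. A subsequence of $e_n$ therefore converges to some $e\in X\times E^k_+$. Along it, $\Pi_kV_n(e_n)\to\Pi_kV(e)\in Y$.

Hence every open neighbourhood of $Y$ contains $Y_n$ for large $n$, and $c_j(X)\leq c_j(Y)$. By (a), $L(Y)\subset\Pi_k\Phi^t(X\times E^k_+)$ and $c_j(L(Y))=c_j(Y)$.
\end{proof}

\appendix
\section{Calculation of the capacities}\label{app:calc}

\begin{prop}\label{prop:c1}
The capacity $c_1$ is Viterbo's capacity $c$.
\end{prop}

\begin{proof}
Identify $\overline{\C^n}\times\C^n$ with $T^*\C^n$ by $(\zeta,\zeta')\mapsto(\frac{\zeta+\zeta'}2,i(\zeta-\zeta'))$, as in \cite{Bu}. We use the following facts from \cite{Vi,Th}. For any normalized generating function $S$, quadratic at infinity, of the compactified graph of $\psi$, one has $c(\mu,\psi)=c(\mu,S)=-c(1,-S)$. This number is continuous under $C^1$ convergence of $\psi$ with supports in a fixed compact set. Finally, with our signs, $c(\mu,\psi_1^{-H})$ is non-decreasing in the time-dependent Hamiltonian $H$. By the last fact it suffices to show $c_1(H)=c(\mu,\psi_1^{-H})$ for $H\in\cH(\C^n)$.

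Consider functions $S=Q+G$ on $\cL_n$, where $G\geq0$ is bounded and continuous, and $Q=\sum\alpha_l|x_l|^2$ with $\operatorname{sign}\alpha_l=\operatorname{sign}l$. Let $\ell(S)\geq0$ be the supremum of the real numbers $b$ for which a large sphere of $\cL_n^+$ is null-homologous in $\{S>b\}$. For $b>0$, this happens exactly when $\theta(x^+)\neq0$ in $H^*(\{S>b\},\{Q>b\})$. Thus $c_1(H)=\limsup_N\ell(\cA_H)$.

\emph{Discretization.} Put $M=2N+1$, $\varepsilon=M^{-1/2}$ and $h=H/M$, and define
\[
S(x)=\sum_lM\tan\Big(\frac{\pi l}M\Big)|x_l|^2+\sum_{r=1}^Mh\big(x(r/M)\big)=Q+G.
\]
Let $\|x\|_*^2=\pi\sum|l||x_l|^2$. Let $L_\pm$ be the positive diagonal maps that fix constant loops and satisfy $Q(L_\pm x)=a(x)\pm\varepsilon\|x\|_*^2$. Their $l$-th entries are $1+O(\varepsilon+|l|/M)$, so $\|L_\pm x-x\|=O(\varepsilon)\|x\|_*$. Also $\|x(\cdot+t)-x\|\leq2\varepsilon\|x\|_*$ for $0\leq t\leq1/M$. On $\cL_n$, the mean square of the values at the points $r/M$ equals the square of the $L^2$ norm. Since $H$ is Lipschitz, averaging over $t$ gives
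\[
\Big|G(L_\pm x)-\int_0^1H(x(t))\,dt\Big|\leq C_H\,\varepsilon\|x\|_*,
\]
with $C_H$ independent of $N$. Hence $S\circ L_+\geq\cA_H-C_H^2\varepsilon$ and $S\circ L_-\leq\cA_H+C_H^2\varepsilon$. It follows that $\ell(S)-\ell(\cA_H)\to0$.

\emph{The generating function.} We check that $S$ is a broken geodesic generating function in the sense of Chaperon, in the symmetric form used in \cite{Al}. For large $M$, the rule $\zeta+\frac i2\nabla h(\zeta)\mapsto\zeta-\frac i2\nabla h(\zeta)$ defines a map $\varphi\in\Ham^c(\C^n)$. This is the midpoint scheme for $H$, so $\varphi^{-M}\to\psi_1^{-H}$ in $C^1$.

Put $\zeta_r=x(r/M)$ and $z_r=\zeta_r+\frac i2\nabla h(\zeta_r)$, with indices modulo $M$. As $M$ is odd, there are unique $v_r$ with $\zeta_r=(v_r+v_{r+1})/2$. A direct computation gives
\[
Q=\frac12\sum_r\langle iv_r,v_{r+1}\rangle,\qquad\nabla_{v_r}S=i\big(\varphi(z_{r-1})-z_r\big).
\]
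Take $v_1$ as base variable and $\xi=(v_r-v_1)_{r\geq2}$ as fibre variable. Then $Q$ is a non-degenerate form in $\xi$. The fibre-critical set is cut out transversally by $z_r=\varphi(z_{r-1})$, $2\leq r\leq M$. On it,
\[
v_1=\sum_{r=1}^M(-1)^{r-1}\zeta_r=\frac{z_1+\varphi^M(z_1)}2,\qquad\nabla_{v_1}S=i\big(\varphi^M(z_1)-z_1\big).
\]
So $S$ generates the graph of $\varphi^{-M}$.

Let $S_R=Q+\chi(\xi/R)G$, where $0\leq\chi\leq1$ has compact support and equals $1$ near $0$. The fibre-critical points have $|\xi|$ bounded independently of $R\geq1$, and $S_R-Q$ has compact support. For large $R$, the function $S_R$ therefore extends over $S^{2n}$ to a normalized generating function of $\varphi^{-M}$, quadratic at infinity. At positive levels the fibre over the point at infinity can be excised, so $-c(1,-S_R)=\ell(S_R)$. Finally $\ell(S_R)\to\ell(S)$, because $S_R\leq S$, with equality on any given compact chain for large $R$. Thus $\ell(S)=c(\mu,\varphi^{-M})$. Letting $N\to\infty$ finishes the proof.
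\end{proof}

\begin{prop}\label{prop:ell}
Let $e_1\leq e_2\leq\cdots$ list the numbers $l\alpha_\nu$, $l\geq1$, with repetitions. Then $c_j(\cE(\alpha))=e_j$.
\end{prop}

\begin{proof}
Put $G=\sum\pi|z_\nu|^2/\alpha_\nu$. For small $\delta>0$, let $h$ be a smooth convex function equal to $\max(1-r,0)$ for $|r-1|\geq\delta$. Put $H_\lambda=\lambda h(G)$.

Let $\mathcal K\subset\cL^+$ be spanned by the modes with $l\alpha_\nu\geq e_j$. Its complex codimension $j'$ is less than $j$. Since $h(r)\geq1-r$, the action of $H_{e_j}$ is at least $e_j$ on $\mathcal K$. For $b<e_j$ we may therefore restrict $\theta(x^+)$ to $(\mathcal K,\{a>b\})$. The result is the Thom class of $\mathcal K$ times the Euler class of $\cL^+/\mathcal K$, which is a non-zero multiple of $u^{j'}$. It is not divisible by $u^j$. As $\delta$ is arbitrary, $c_j(\cE(\alpha))\geq e_j$.

Conversely, take $e_j<b<b'$ with no member of the list in $[b,b']$. A non-constant $1$-periodic orbit of $H_\lambda$ lies on a level $G=r$ for which $\tau=\lambda|h'(r)|$ belongs to the list. Its action is $\tau(r+h(r)/|h'(r)|)$, which lies in $[\tau,(1+\delta)\tau]$ by convexity. The constant orbits have action $0$ or $\lambda$. For small $\delta$, we thus have $b\notin\Sigma(H_\lambda)$ for all $\lambda\geq b'$.

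For $\lambda=b'$ we have $\tau<b$, so the origin is the only orbit with action at least $b$. Near the origin, $\cA=\cA_{H_{b'}}$ equals $b'+\sum\pi(l-b'/\alpha_\nu)|x_{l,\nu}|^2$. By Lemma \ref{lem:def}(a), for large $N$ the origin is the only critical point of $\cA$ with value at least $b$. By Morse theory, for large $T$ the group $H^*(\{\cA>b\},\{\cA>T\})$ is concentrated in one degree, which is at most $\dim\cL^+-2j$. The Gysin sequence then shows that $\theta(x^+)$ is divisible by $u^j$ on this pair. So $(H_{b'},b)$ is $j$-divisible.

By Lemma \ref{lem:def}(b), $c_j(H_\lambda)\leq b$ for all $\lambda\geq b'$. Every element of $\cH(\{G<1\})$ lies below some $H_\lambda$, so $c_j(\{G<1\})\leq e_j$. Conformality gives the same bound for $\cE(\alpha)$.
\end{proof}

\begin{prop}\label{prop:torus}
We have $c_j(S^1(r)^k)=j\pi r^2$.
\end{prop}

\begin{proof}
Assume $\pi r^2=1$. For any $\delta>0$, the torus lies in $\cE(1+\delta,L,\dots,L)$ when $L$ is large. This gives the upper bound.

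For the lower bound, use action-angle coordinates $I_\nu=\pi|z_\nu|^2$ and $\vartheta_\nu\in\R/\Z$. Take $\delta$ small and $L>j$. On the convex set $\{(J,t)\in\R^k\times(0,1)^k:J_1>0\}$, put $\beta=(\delta^2+J_2^2+\dots+J_k^2)^{1/2}$. Define a map $\iota$ to $\C^k$ by
\[
I_1=J_1+\beta,\quad\sum_\nu\vartheta_\nu=t_1,\qquad I_\nu=I_1+J_\nu,\quad\vartheta_\nu=t_\nu-t_1\frac{\partial\beta}{\partial J_\nu}\quad(\nu\geq2).
\]
It is injective, and $\sum dI_\nu\wedge d\vartheta_\nu=\sum dJ_\nu\wedge dt_\nu$. The preimage of the torus is $\{J=(1-\delta,0,\dots,0)\}$. Consider the box
\[
Z_0=\big([\delta,1-2\delta]\times[-L,L]^{k-1}\big)\times[\delta,1-\delta]^k.
\]
For $s\in D=[-1,1]^k$, let $\tau_s$ translate $J$ by $(\frac{1+s_1}2,2Ls_2,\dots,2Ls_k)$. Then $\iota\tau_s(Z_0)$ misses the torus when $s\in\partial D$. By the extension after restriction principle \cite{Sc}, $\iota$ agrees on the compact convex set $\bigcup_s\tau_s(Z_0)$ with a global symplectomorphism, still denoted by $\iota$.

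Put $\Delta=(I_1-1,\dots,I_k-1)$. Let $\psi$ be the time-one map of $\langle p,\Delta(z)\rangle$ on $\C^k\times\C^k$. It preserves $\Delta$ and sends $q$ to $q+\Delta$. Set
\[
\phi_s=\psi\circ(\iota\tau_s\times\id),\qquad Z=Z_0\times\{|q|_\infty\leq\eta,\ |p|_\infty\leq L/\eta\}.
\]
Every point of $\phi_s(Z)\cap W$ has $|\Delta|_\infty\leq\eta$. For small $\eta$ there are no such points when $s\in\partial D$. The degree is $\pm1$, since $J\mapsto I$ is a diffeomorphism. Proposition \ref{prop:fam} gives $c_j(\operatorname{int}Z)\leq c_j(\{|\Delta|_\infty<2\eta\})$.

The set $Z$ is a product of rectangles. One has area $(1-3\delta)(1-2\delta)$ and the others have area at least $L$. By Proposition \ref{prop:ell}, $c_j(\operatorname{int}Z)\geq j(1-3\delta)(1-2\delta)$. Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\section{Two flexibility constructions}\label{app:flex}
The first construction is a variant of the lifting step in symplectic folding (see \cite{Sc}).

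\begin{prop}\label{prop:volume}
Let $U$ be an open neighbourhood of a compact set $X\subset\C^k$. There is $\psi$, generated by a Hamiltonian with bounded gradient, such that $\Red_W\psi(X\times\R^m)\subset U\setminus X$. In particular, the volume and the Gromov width of the reduction can be arbitrarily small.
\end{prop}

\begin{proof}
We may take $m=1$ and act trivially on the other coordinates. Choose $g\in\cH(U)$ with $g\leq1$ and $g=1$ on $X$. Choose $f\in C_c^\infty(\C^k)$ with $\psi_1^f(X)\cap\supp g=\emptyset$. Take $\kappa,\lambda\in C_c^\infty(\R)$ with $\kappa(0)=0$, $\kappa(-1)=1$, and $\lambda(p)=p$ for $|p|\leq1+\max|\kappa'|\max|f|$. Let $\psi$ be the time-one map of $\kappa(q)f(z)$, followed by that of $\lambda(p)g(z)$. Both functions have bounded gradient.

For $(z,q)\in X\times\R$, put $z'=\psi^f_{\kappa(q)}(z)$. Then $\psi(z,q)$ has $q$-coordinate $q+g(z')$, and $g(\Pi_k\psi(z,q))=g(z')$. Suppose that $q+g(z')=0$. If $g(z')=0$, then $q=0$ and $z'=z\in X$, which is impossible. If $g(z')=1$, then $q=-1$ and $z'\in\psi_1^f(X)$, which is also impossible. So the reduction lies in $\{0<g<1\}\subset U\setminus X$.
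\end{proof}

\begin{prop}\label{prop:thin}
Let $k=1$ and $n=4$. There is a symplectomorphism $\psi$ with the following properties for every rectangle $X=[-L,L]\times[-\frac14,\frac14]$. The set $\psi(X\times\R^3)\cap W$ is compact. Each leaf meets $W$ exactly once, and transversally. The reduction lies in $[-2,2]^2$, although $c(X)=L$ is arbitrary.
\end{prop}

\begin{proof}
Define functions of $(q_1,r)\in\R^2$ by
\[
Q=\cos q_1-r,\qquad P=\sin2q_1-4r\sin q_1,\qquad h=2r-2r^2\cos q_1.
\]
Then $dQ\wedge dP=(2-4r\cos q_1)\,dq_1\wedge dr=dq_1\wedge dh$. So $P\,dQ-h\,dq_1$ has a primitive $S_0$. Substitute $r=\frac14\tanh q_3$, and put $S=S_0+q_4(q_2-Q)$ on $\R^4$. We have
\[
dS=(P-q_4)\,dQ-h\,dq_1+q_4\,dq_2+(q_2-Q)\,dq_4.
\]
Let $\psi$ be the shear $p_\nu\mapsto p_\nu+\partial_\nu S$, followed by the unitary map
\[
(z_1,z_2,z_3,z_4)\mapsto(z_2,-iz_1,-iz_3,-iz_4).
\]
On $X\times\R^3$ we have $\Pi_1\circ\psi=q_2+iq_4$ and $\bq\circ\psi=(p_1+\partial_1S,\partial_3S,\partial_4S)$. Up to multiplication by an invertible matrix, the last vector is
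\[
(p_1-h,\ q_4-P,\ q_2-Q).
\]
As a function of $q_3$, $h$ has positive derivative, and its range contains $(-\frac38,\frac38)$. So each $q_1+ip_1\in X$ gives exactly one zero. This zero is non-degenerate and depends continuously on the point of $X$. Its image under $\Pi_1\circ\psi$ is $Q+iP$, which lies in $[-2,2]^2$.
\end{proof}

\end{document}
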